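# The Minimax Redundancy of Universal Communication over Arbitrarily Varying Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast a system with feedback and common randomness can approach the capacity of the time average of an unknown, arbitrary sequence of memoryless channels. Lomnitz and Feder attained a redundancy of $O((\ln^2 n/n)^{1/4})$ over $n$ channel uses and asked whether it can be improved. We show that the optimal order is $n^{-1/2}$, with no logarithmic factor. We also determine, up to universal constants, its dependence on both alphabet sizes, on the error probability and on the probability of missing the target rate. The system updates its prior and its decoding metric after every symbol, and the receiver repeats these updates for each candidate message. The order $n^{-1/2}$ is also attained when an online adversary selects the channels.

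## I. Introduction

We study communication with feedback over a channel whose law is unknown and may change at every symbol. No fixed positive rate can be promised for such a channel, so the system is compared with a target that depends on the channels that actually occurred. Our subject is the smallest gap to this target that can be guaranteed in $n$ channel uses.

The classical theory of arbitrarily varying channels fixes the rate according to the worst case [2]. Shayevitz and Feder [3] used feedback to adapt the rate to the realized noise of a modulo-additive channel. Eswaran *et al.* [4] attained the mutual information of the time-averaged channel $\overline W$ for a given prior. For a given prior, the general rate-adaptive scheme of [5] has an overhead of order $\sqrt{\ln n/n}$. Adaptation of the input, or of the choice of channel, has also been studied for channels that are unknown but constant [6], [7].

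The closest work is that of Lomnitz and Feder [1], who adapt the prior as well and attain the capacity $C(\overline W)$. Their main theorem [1, Theorem 3] gives a redundancy of $O((\ln^2n/n)^{1/4})$, which to our knowledge has remained the best bound. They obtain a lower bound of order $n^{-1/2}$ from a simplified prediction problem, and leave the gap open [1, Section VI-F].

In the scheme of [1], the prior changes only after a block is decoded, because until then the receiver does not know the inputs. We remove this delay. The transmitter learns from its own inputs and the fed-back outputs, and the receiver simulates the transmitter for every candidate message. Choosing the prior and the metric then becomes a concave online problem with bandit feedback.

Several ingredients are borrowed:

- the variational form of mutual information [8];
- importance weighting and confidence bonuses [9], and the square-root regularizer [10];
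- random tree codes [11], random codes whose symbols depend on past inputs and outputs [12], and threshold decoding [13];
- for the converse, an auxiliary output distribution [14] and the change-of-measure arguments of [9], [15].

Section II states the problem. Section III gives the main result (Theorem 1) and describes the system. Section IV proves the upper bound and Section V the matching lower bound. Section VI discusses the result and its limitations.

## II. Notation and problem statement

### A. Notation

Logarithms are natural and rates are in nats. We write $\mathrm{Ind}(\cdot)$ for an indicator, $z_\pm=\max(\pm z,0)$, $h_b$ for binary entropy and $d(\cdot\|\cdot)$ for binary divergence. The mutual information is $I(Q,W)$, and $C(W)=\max_QI(Q,W)$. For arrays on $\mathcal X\times\mathcal Y$, including channels, $\langle\cdot,\cdot\rangle$ is the sum of entrywise products. Set

$$A=|\mathcal X|\ge2,\quad B=|\mathcal Y|\ge2,\quad M=\min(A,B),\quad \ell=1+\ln M,$$
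$$L_\epsilon=\ln(1/\epsilon),\quad L_\delta=\ln(1/\delta),\quad h=L_\epsilon+L_\delta,\qquad 0<\epsilon,\delta\le\tfrac1{10}.$$

The letter $c$ denotes a positive universal constant, which may change between occurrences. Throughout, $n\ge(ABh)^{c_0}$ for a sufficiently large universal $c_0$. We write $\tilde O(n^\alpha)$ for a quantity of absolute value at most $n^\alpha(ABh\ln n)^c$. By the choice of $c_0$, it is negligible compared with any larger power of $n$ that appears below.

### B. Problem setting

The setting is that of [1]. The output $Y_t$ is drawn from $W_t(\cdot|X_t)$, where $W_1,\dots,W_n$ are fixed and unknown, and $\overline W=\frac1n\sum_tW_t$. The message $\mathbf m$ is an infinite sequence of uniform bits. The terminals share a random variable $\Xi$, into which we absorb any private randomness.

Feedback is noiseless and unlimited, so $X_t$ may be any function of $(\Xi,\mathbf m,Y^{t-1})$. From $(\Xi,Y^n)$ the receiver produces a finite bit string. If its length is $k$, the rate is $R=(k\ln2)/n$. An error occurs if the string is not a prefix of $\mathbf m$.

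**Definition 1.** A system has *redundancy* $\Delta$ if, for every channel sequence, its error probability is at most $\epsilon$ and $\Pr\{R<C(\overline W)-\Delta\}\le\delta$. The *minimax redundancy* $\Delta^*$ is the infimum of $\Delta$ over all systems.

## III. The minimax redundancy

### A. Main result

**Theorem 1.** There are universal constants $c_0,c_1,c_2>0$ such that, for all $A,B\ge2$, all $\epsilon,\delta\in(0,\frac1{10}]$ and all $n\ge(AB\ln\frac1{\epsilon\delta})^{c_0}$,

$$c_1\frac{\Psi}{\sqrt n}\le\Delta^*\le c_2\frac{\Psi}{\sqrt n},$$

where

$$\Psi=\sqrt A\,\ln M+\sqrt{A\ln\tfrac1\delta}+\mathrm{Ind}(B\ge3)\sqrt{\ln M\cdot\ln\tfrac1\epsilon}.$$

The upper bound holds for each message separately, and only the channel outputs are fed back. The first two terms of the lower bound hold even if the channel is known to be constant in time.

**Corollary 1.** Suppose that an adversary chooses $W_t$ as a function of $(\mathbf m,X^{t-1},Y^{t-1})$, so that $\overline W$ is random. Under the same conditions, there is a system with redundancy at most

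$$c(AB)^2\sqrt{\frac{L_\delta+\mathrm{Ind}(B\ge3)L_\epsilon}{n}}.$$

For fixed alphabets this order is optimal.

Every causal channel with memory is such an adversary, so the corollary improves both Corollary 2 and Lemma 9 of [1].

### B. The prediction algorithm

A *strategy* $\theta=(Q,V)$ consists of a prior with $Q(x)\ge q_0=(nA)^{-1/2}$ for all $x$, and a strictly positive conditional distribution $V(x|y)$. Define

$$f_\theta(x,y)=Q(x)\ln\frac{V(x|y)}{Q(x)}.$$

The gain $\langle W,f_\theta\rangle$ is linear in $W$ and jointly concave in $(Q,V)$. Its supremum over $V$ is $I(Q,W)$.

At time $t$ the predictor selects $\theta_t=(Q_t,V_t)$ from $(X^{t-1},Y^{t-1})$, and $X_t$ is drawn from $Q_t$. The *score* is

$$g_t=\ln\frac{V_t(X_t|Y_t)}{Q_t(X_t)}\le\ln n,\qquad \Lambda_t=\sum_{s\le t}g_s.$$

Let $u_t(x)=1/Q_t(x)$, and define

$$S_t(x,y)=\sum_{s\le t}u_s(x)\,\mathrm{Ind}(X_s=x,Y_s=y),$$
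$$U_t(x)=U_0+\sum_{s\le t}u_s(x)^3,\qquad U_0=nA^3,\qquad b_t(x)=\big(U_t(x)/U_0\big)^{1/4}.$$

The array $S_t$ estimates $\sum_{s\le t}W_s$. The bonus $b_t(x)$ grows when input $x$ is sampled rarely. With $\Gamma=c\sqrt{nAL_\delta}$ for a large constant $c$, put

$$F_t(\theta)=\langle S_t,f_\theta\rangle+\Gamma\sum_xb_t(x)Q(x)+2\ell\sqrt n\sum_x\sqrt{Q(x)}+\sum_{x,y}\ln\big(AV(x|y)\big).\tag{1}$$

This function is strictly concave and attains its maximum, which we call $\Phi_t$. The predictor takes $\theta_t$ to be the maximizer of $F_{t-1}$. Maximizing over $V$ gives

$$V_t(x|y)=\frac{Q_t(x)S_{t-1}(x,y)+1}{\sum_{x'}Q_t(x')S_{t-1}(x',y)+A}.\tag{2}$$

### C. The communication scheme

The common randomness contains independent uniform variables $\zeta(t,\sigma)\in[0,1]$, one for each time $t$ and finite bit string $\sigma$. The message is sent in consecutive blocks of $k_1,k_2,\dots$ bits. During block $j$, let $\sigma$ be the first $k_1+\dots+k_j$ message bits. The transmitter sends the quantile of $Q_t$ at $\zeta(t,\sigma)$. The predictor is never restarted.

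For $B\ge3$ the blocks are defined as follows. Put $K=\sqrt{n\ell(h+\ell)}$ and $T_0=0$. Using the common randomness, draw independent levels $T_j$, uniform on $[(2j-1)K,2jK]$. If block $j$ starts after time $s$, it carries

$$k_j=\big\lfloor(T_j-\Lambda_s-h)/\ln2\big\rfloor$$

bits, and it is completed when $\Lambda_t$ first reaches $T_j$. Here $k_j\ge1$, since $\Lambda_s\le T_{j-1}+\ln n$. The rule for $B=2$ is given in Appendix C.

Knowing $\Xi$ and $Y^n$, the receiver can run the transmitter on any hypothetical message. Call a string $\sigma$ *complete at depth $j$* if it consists of exactly the first $j$ blocks of such a run, and block $j$ is completed by time $n$. The empty string is complete at depth $0$. The receiver outputs a complete string of maximum depth.

## IV. Proof of the upper bound

### A. Preliminaries

Each input uses a fresh uniform variable. Hence $X_t\sim Q_t$ given the past, whatever the message and the levels are. In particular, $(X^n,Y^n)$ is independent of the levels.

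We use Freedman's inequality [16] in the following form. If martingale differences $\xi_t$ satisfy $|\xi_t|\le r$, and their conditional variances sum to at most $v$, then

$$\Pr\Big\{\max_t\sum_{s\le t}\xi_s>\sqrt{2vz}+rz\Big\}\le e^{-z}.\tag{3}$$

Let $\mathcal G$ be the event that

$$\Big|\sum_yS_t(x,y)-t\Big|\le n^{4/5}\ \text{ for all }x,t,\qquad\text{and}\qquad\sum_te^{g_t}\le2nM.\tag{4}$$

The variables $u_t(x)\mathrm{Ind}(X_t=x)$ and $e^{g_t}$ lie in $[0,\sqrt{nA}]$. Their conditional means are $1$ and $\sum_{x,y}W_t(y|x)V_t(x|y)\le M$, respectively. The deviations in (3) are therefore $\tilde O(n^{3/4})$, and $\Pr(\mathcal G)\ge1-\delta/8$.

### B. Proof outline

Let $N$ be the number of nats in the blocks that the transmitter completes. We prove, up to the allowed losses, the chain

$$nR=N\gtrsim\Lambda_n\gtrsim\Phi_n\gtrsim nC(\overline W).$$

The four links are Propositions 1 to 4, in that order.

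### C. Error probability

Fix $y^n$ and a past, and draw the subsequent inputs from the priors of the predictor. Then $e^{\Lambda_t-\Lambda_s}$ is a martingale of mean one, because $\sum_xV_t(x|y_t)=1$. Ville's inequality states that such a nonnegative martingale reaches $a$ with probability at most $1/a$. Consequently, for inputs drawn in this way,

$$\Pr\{\text{a block of }k\text{ bits is completed}\}\le2^{-k}e^{-h}.\tag{5}$$

**Proposition 1.** Under any block rule satisfying (5), the receiver outputs exactly the blocks completed by the transmitter, except with probability at most $3\epsilon\delta$.

*Proof.* Condition on $\mathbf m$, on the levels, on $Y^n$, and on all $\zeta(t,\sigma)$ with $\sigma$ a prefix of $\mathbf m$. This fixes the number $J$ of completed blocks. The other variables $\zeta(t,\sigma)$ were not used in the transmission, so they remain independent and uniform.

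Call a string *wrong* if it is not a prefix of $\mathbf m$. A complete string has $2^k$ extensions by one block, and each wrong extension uses its own fresh variables. By (5), the expected number of wrong complete extensions is at most $e^{-h}$. By induction, the expected number of complete strings at depth $i$ whose first wrong block is block $j$ is at most $e^{-h(i-j+1)}$.

If the receiver fails, there is such a string for some $j\le J+1$, with $i=\max(J,j)$. The probability of this is at most

$$e^{-h}+\sum_{j\le J}e^{-h(J-j+1)}\le3e^{-h}.\qquad\square$$

The bound does not grow with the number of blocks, which saves a factor $\sqrt{\ln n}$ in the redundancy.

### D. Attained rate

The following lemma is proved in Appendix A.

**Lemma 1.** On $\mathcal G$ we have $|g_t|\le2\ln n$ for all $t$, and

$$\sum_t(g_t)_+^2\le cn\ell^2,\qquad\sum_tg_t^2\sqrt{u_t(X_t)}\le cn\ell^2\sqrt A.$$

**Proposition 2.** Let $B\ge3$. With probability at least $1-\delta/4$, the event $\mathcal G$ holds and $N\ge\min(\Lambda_n,n\ell)-cK$.

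*Proof.* Let $o(T)\in[0,\ln n]$ be the amount by which the score exceeds $T$ when it first reaches $T$, with $o(T)=0$ if it never does. The levels first reached at time $t$ lie within $(g_t)_+$ of $\Lambda_t$. Hence

$$\int_0^\infty o(T)\,dT\le\tfrac12\sum_t(g_t)_+^2.$$

Condition on a path $(X^n,Y^n)$ in $\mathcal G$. The variables $o(T_j)$ are independent, and by Lemma 1 their sum has mean at most $cn\ell^2/K\le cK$. By (3), $\sum_jo(T_j)\le cK$ except with probability $\delta/8$.

Block $j$ carries at least $T_j-T_{j-1}-o(T_{j-1})-h-1$ nats. Let $J_0=\lceil n\ell/K\rceil$ and $J'=\min(J,J_0)$. Summing over $j\le J'$ gives

$$N\ge T_{J'}-cK-J_0(h+1)\ge T_{J'}-cK.$$

Finally, $T_{J_0}\ge n\ell$ and $T_J\ge T_{J+1}-3K>\Lambda_n-3K$. $\square$

### E. Regret of the predictor

Put $\chi_t(x)=\Gamma Q_t(x)\big(b_t(x)-b_{t-1}(x)\big)\ge0$. The next lemma is proved in Appendix B.

**Lemma 2.** Suppose that $\Gamma=\tilde O(\sqrt n)$. For every history, $\sum_t\chi_t(x)\le4\Gamma/A$ for each $x$, and

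$$\Phi_t-\Phi_{t-1}\le g_t+2\sum_x\chi_t(x)+\frac{4g_t^2\sqrt{u_t(X_t)}}{\ell\sqrt n}+\frac{2u_t(X_t)}{S_t(X_t,Y_t)}.\tag{6}$$

**Proposition 3.** Let $\mathcal R=8\Gamma+c\ell\sqrt{nA}$. On $\mathcal G$,

$$\Phi_t-\Phi_s\le\Lambda_t-\Lambda_s+\mathcal R\quad(0\le s\le t\le n),\qquad\Phi_n\le\Lambda_n+2\mathcal R.$$

*Proof.* The last three terms of (6) are nonnegative, so it suffices to bound their sums over all times. The first sums to at most $8\Gamma$. By Lemma 1, the second sums to at most $c\ell\sqrt{nA}$.

The third is twice the relative increment of one entry of $S_t$. Every nonzero entry lies in $[1,n^2]$, so this term sums to at most $2AB(1+2\ln n)=\tilde O(1)$.

The last sum in (1) is nonpositive by Jensen's inequality. Therefore $\Phi_0\le\Gamma+2\ell\sqrt{nA}\le\mathcal R$. $\square$

### F. Convergence to capacity

**Proposition 4.** With probability at least $1-\delta/8$, we have $\Phi_n\ge nC(\overline W)-c\ell\sqrt{nA}$.

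*Proof.* Let $Q^\circ$ achieve $C(\overline W)$. Put $Q^*(x)=(1-Aq_0)Q^\circ(x)+q_0$, and let $P^*$ be its output distribution under $\overline W$. Define

$$e^{g^*(x,y)}=\Big(1-\frac1n\Big)\frac{\overline W(y|x)}{P^*(y)}+\frac1n,\qquad V^*(x|y)=Q^*(x)e^{g^*(x,y)},$$

where the ratio is taken to be $1$ if $P^*(y)=0$. Then $\theta^*=(Q^*,V^*)$ is a strategy, and $f^*=f_{\theta^*}=Q^*g^*$. We have $|g^*|\le\ln n$ and $AV^*\ge n^{-2}$. By concavity of mutual information in the prior,

$$n\langle\overline W,f^*\rangle\ge nI(Q^*,\overline W)-2\ge nC(\overline W)-\ell\sqrt{nA}-2.$$

Put $\beta_t=\sum_xQ^*(x)b_t(x)\ge1$. Since $\Phi_n\ge F_n(\theta^*)\ge\langle S_n,f^*\rangle+\Gamma\beta_n-2AB\ln n$, it suffices to prove that

$$\langle n\overline W-S_n,f^*\rangle\le\Gamma\beta_n\tag{7}$$

with the stated probability. The left side is the sum of the martingale differences $\xi_t=\langle W_t,f^*\rangle-u_t(X_t)f^*(X_t,Y_t)$.

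*Size of the increments.* Since $u_t\le\sqrt{nA}$, we have $b_t(x)\le n^{3/8}$. By the definition of $b_t$,

$$u_t(x)\le\Big(\sum_{s\le t}u_s(x)^3\Big)^{1/3}\le An^{1/3}b_t(x)^{4/3}\le An^{11/24}b_t(x).\tag{8}$$

Thus $|\xi_t|\le\tilde O(n^{11/24})\beta_t$.

*Variance.* We have $g^*(x,y)\le\ln(1/Q^*(x))$ and $\sum_y\overline W(y|x)e^{-g^*(x,y)}\le2$. It follows that

$$\sum_y\overline W(y|x)|g^*(x,y)|^3\le c\ln^3\big(e/Q^*(x)\big).$$

By Hölder's inequality in time, Jensen's inequality and (8), the conditional variances up to time $t$ sum to at most

$$\begin{aligned}\sum_x\sum_{s\le t}u_s(x)\sum_yW_s(y|x)f^*(x,y)^2
&\le\sum_xAn^{1/3}b_t(x)^{4/3}\Big(n\sum_y\overline W(y|x)|f^*(x,y)|^3\Big)^{2/3}\\
&\le cnA\sum_xb_t(x)^{4/3}Q^*(x)^2\ln^2\frac e{Q^*(x)}\\
&\le cnA\sum_x\big(Q^*(x)b_t(x)\big)^{4/3}\le cnA\,\beta_t^{4/3}.\end{aligned}$$

*Union over scales.* The process $\beta_t$ is nondecreasing and is determined before $X_t$ is drawn. For each integer $0\le k\le\log_2n$, apply (3) to $\xi_t\,\mathrm{Ind}(\beta_t<2^{k+1})$ with $z=L_\delta+k+3$. The failure probabilities sum to less than $\delta/8$. Outside these failures, the value of $k$ with $2^k\le\beta_n<2^{k+1}$ gives

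$$\sum_t\xi_t\le c\sqrt{nA(L_\delta+k+3)}\,2^{2k/3}+\tilde O(n^{11/24})2^k\le c\sqrt{nAL_\delta}\,\beta_n.$$

The last constant does not depend on the constant in $\Gamma$. Choosing the latter large enough proves (7). $\square$

### G. Main argument of the proof

Let $B\ge3$. The error probability is at most $3\epsilon\delta\le\epsilon$. The conclusions of Propositions 1 to 4 hold together except with probability $3\epsilon\delta+\delta/4+\delta/8<\delta$. Since $C(\overline W)\le\ell$, they give

$$nR\ge nC(\overline W)-c(\mathcal R+K).\tag{9}$$

Now $\mathcal R\le c\sqrt{nA}(\ell+\sqrt{L_\delta})$ and $K\le\sqrt n(\sqrt{\ell L_\epsilon}+\sqrt{\ell L_\delta}+\ell)$. Also $\ell\le\min(A,3\ln M)$. Hence $\mathcal R+K\le c\sqrt n\,\Psi$.

For $B=2$, Appendix C gives a block rule satisfying (5) for which $N\ge\Phi_n-2\mathcal R-\sqrt n$ on $\mathcal G$. This replaces Proposition 2 and yields (9) without the term $K$. The upper bound in Theorem 1 follows. $\square$

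### H. Proof of Corollary 1

Take $\Gamma=c(AB)^2\sqrt{nL_\delta}$. Only the proof of (7) used the assumption that the channels are fixed in advance. We now prove (7) entry by entry, so that $\theta^*$ may be random.

Fix $(x,y)$. The quantity $D(x,y)=n\overline W(y|x)-S_n(x,y)$ is a sum of martingale differences bounded by $u_t(x)$. By Hölder's inequality and (8), their conditional variances up to time $t$ sum to at most

$$nA\,b_t(x)^{4/3}\Big(\frac1n\sum_{s\le t}W_s(y|x)\Big)^{2/3}.$$

For integers $0\le k,i\le\log_2n$, keep only the increments at which $b_t(x)<2^{k+1}$ and $\frac1n\sum_{s\le t}W_s(y|x)\le2^{-i}$. Both conditions are determined before $X_t$ is drawn. Apply (3) to both signs, with $z=L_\delta+\ln(AB)+k+i+4$. The total failure probability over $x,y,k,i$ is below $\delta/8$.

Put $w=\max(\overline W(y|x),1/n)$. Choosing $k,i$ with $2^k\le b_n(x)<2^{k+1}$ and $2^{-i-1}<w\le2^{-i}$ gives

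$$|D(x,y)|\le cAB\sqrt{nL_\delta}\,b_n(x)^{4/5}w^{1/4}+\tilde O(n^{11/24})b_n(x).$$

Since $w/2\le e^{g^*}\le1/Q^*(x)$, we have $w^{1/4}|g^*(x,y)|\le c\ln(e/Q^*(x))$. Moreover,

$$Q^*(x)\ln\big(e/Q^*(x)\big)\,b_n(x)^{4/5}\le c\big(Q^*(x)b_n(x)\big)^{4/5}\le c\beta_n.$$

Multiplying the bound on $|D|$ by $|f^*|$ and summing over $(x,y)$ proves (7). Section IV-G then gives the stated redundancy. Optimality follows from the lower bound in Theorem 1. $\square$

## V. Lower bounds on the redundancy

We bound $\Delta^*$ from below by each of the three terms separately.

### A. Preliminaries

**Lemma 3.** Fix a system with error probability at most $\epsilon$, a channel sequence, and a conditional distribution $P'(y^n|\Xi)$ that is almost surely positive at $Y^n$. Put

$$\imath=\ln\frac{\prod_tW_t(Y_t|X_t)}{P'(Y^n|\Xi)}.$$

Then $\Pr\{nR\ge\imath+z\}\le\epsilon+e^{-z}$ for every $z$.

*Proof.* Let $\mathbb E'$ refer to drawing $Y^n$ from $P'(\cdot|\Xi)$, independently of the message. Under this law an output of $k$ bits is correct with probability $2^{-k}$, so $\mathbb E'[e^{nR}\,\mathrm{Ind}(\text{correct})]=1$. Therefore

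$$\Pr\{\text{correct},\ \imath\le nR-z\}=\mathbb E'\big[e^{\imath}\,\mathrm{Ind}(\text{correct},\ \imath\le nR-z)\big]\le e^{-z}.\qquad\square$$

With $z=3$, the bound is at most $0.15$.

### B. The cost of confidence

**Proposition 5.** $\Delta^*\ge c\sqrt{AL_\delta/n}$, even for constant channels.

*Proof.* Use two output letters. Let $W^0(1|x)$ equal $1/4$ for $x=1$ and $3/4$ for all other $x$. Its capacity is $C_0=\ln2-h_b(1/4)$.

With $P'$ uniform, $\imath=nC_0+(Z-3n/4)\ln3$, where $Z$ is binomial with parameters $(n,3/4)$ for every encoder. A binomial median is within one of the mean. By Lemma 3, the event $\mathcal E=\{nR<nC_0+5\}$ thus has probability at least $1/3$ under $W^0$.

Some input $x\ne1$ is used at most $2n/A$ times on average under $W^0$. Form $W^1$ by raising $W^0(1|x)$ by $\gamma=\frac1{21}\sqrt{AL_\delta/n}\le\frac18$. The uniform prior on $\{1,x\}$ gives

$$C(W^1)\ge h_b\big(\tfrac{1+\gamma}2\big)-\tfrac12h_b\big(\tfrac14\big)-\tfrac12h_b\big(\tfrac34+\gamma\big)\ge C_0+\tfrac\gamma2\ln3-\gamma^2\ge C_0+\tfrac\gamma3.$$

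By the chain rule, the divergence from the law of $(\Xi,\mathbf m,Y^n)$ under $W^0$ to its law under $W^1$ is at most

$$\frac{2n}A\,d\big(\tfrac34\,\big\|\,\tfrac34+\gamma\big)\le\frac{20n\gamma^2}A<\frac{L_\delta}{20}.$$

If $\Delta\le\gamma/3-5/n$, then $\mathcal E$ has probability at most $\delta$ under $W^1$. By data processing, the same divergence is then at least $d(\frac13\|\delta)\ge L_\delta/3-h_b(\frac13)\ge L_\delta/20$. This is a contradiction. $\square$

### C. The cost of learning the prior

**Proposition 6.** $\Delta^*\ge c\sqrt{A/n}\,\ln M$, even for constant channels.

*Proof.* By Proposition 5 we may assume that $M$ exceeds a large universal constant. Put

$$m=\min(\lfloor\sqrt A\rfloor,B-1),\qquad k=\lfloor A/m\rfloor\ge m,\qquad\gamma=10^{-3}\sqrt{mk/n}.$$

Then $\ln m\ge\frac13\ln M$ and $mk\ge A/2$.

Partition the inputs into $m$ groups of size at least $k$. In each group, choose one *good* input uniformly and independently. An input in group $j$ produces output $j$ with probability $\frac12+\gamma$ if it is good, and $\frac12$ otherwise. In the remaining cases it produces an erasure. Every such channel has capacity at least $(\frac12+\gamma)\ln m$.

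*Early uses are rarely good.* Let $\tau=\lceil n/m\rceil$, and let $G_{j,i}$ count the uses of input $i$ among the first $\tau$ uses of group $j$. Fix the good inputs of the other groups. Write $\mathbb E_i$ for expectation when $i$ is good, and $\mathbb E_*$ when group $j$ has no good input.

Stop the history at the $\tau$-th use of group $j$. The divergence between the two stopped laws is $d(\frac12\|\frac12+\gamma)\,\mathbb E_*G_{j,i}\le4\gamma^2\mathbb E_*G_{j,i}$. Pinsker's inequality gives

$$\mathbb E_iG_{j,i}\le\mathbb E_*G_{j,i}+\tau\gamma\sqrt{2\,\mathbb E_*G_{j,i}}.$$

Since $\sum_i G_{j,i}\le\tau$, the average over $i$ is at most $\tau/k+\tau\gamma\sqrt{2\tau/k}\le0.003\tau$. Sum over $j$ and apply Markov's inequality. Except with probability $0.024$, at most $n/4$ of these early uses are good.

*Output counts.* Let $G$ be the total number of good uses and $n_j$ the number of uses of group $j$. Let $O_j$ be the number of outputs equal to $j$. Put $O=\sum_jO_j$ and $\hat p_j=O_j/O$. By Chebyshev's inequality for martingales, except with probability $0.02$,

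$$O\le n/2+\gamma G+5\sqrt n,\qquad|O_j-n_j/2|\le\gamma n+5\sqrt n\quad\text{for all }j.$$

Assume that neither exceptional event occurs. We claim that

$$O\,H(\hat p)\le(n/2+\gamma n/2+5\sqrt n)\ln m.\tag{10}$$

This is immediate if $G\le n/2$. Otherwise $\sum_j(n_j-\tau)_+\ge n/4$, so $(n_j/n)_j$ is at total variation distance at least $1/4$ from uniform. Then $\hat p$ is at distance at least $1/5$, and Pinsker's inequality gives $H(\hat p)\le\ln m-2/25$. Since $O=n/2+\tilde O(\sqrt n)$, (10) holds in this case too.

*The rate.* Take $P'(y^n)$ proportional to $2^{-n}\prod_j\hat p_j^{O_j}$. For each erasure pattern there are at most $(n+1)^m$ types, and each contributes at most $2^{-n}$. The normalizing sum is therefore at most $(n+1)^m$. Using $\ln(2W(Y_t|X_t))\le2\gamma$ and (10),

$$\imath+3\le O\,H(\hat p)+2\gamma n+m\ln(n+1)+3\le\big(\tfrac12+\tfrac34\gamma\big)n\ln m.$$

The last step uses that $m$ exceeds a large constant.

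By Lemma 3, $R<(\frac12+\frac34\gamma)\ln m$ with probability at least $0.8$, averaged over the good inputs. Some choice of good inputs attains this average, so $\Delta\ge\frac14\gamma\ln m$. $\square$

### D. The cost of rate adaptation

The idea is that the channel may stop at any time. A reliable system must therefore keep verifying what it has received.

**Proposition 7.** If $B\ge3$, then $\Delta^*\ge c\sqrt{L_\epsilon\ln M/n}$.

*Proof.* By Proposition 6 we may assume $L_\epsilon\ge32$. Let $m=\min(A,B-1)\ge2$, so that $\ln m\ge c\ln M$. We use three channels:

- the *clean* channel maps $\mathcal X$ deterministically onto $\{1,\dots,m\}$;
- the *noisy* channel outputs a uniform letter of this set;
- the *dead* channel always outputs an erasure.

If $t$ clean uses are followed by dead uses, then $nC(\overline W)=t\ln m$.

Suppose that a system has redundancy $\rho/n$, where $\rho=\frac18\sqrt{nL_\epsilon\ln m}$. Put

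$$w=\Big\lceil\frac{\rho+L_\epsilon}{\ln m}\Big\rceil\le\frac{2\rho}{\ln m},\qquad J=\lfloor n/w\rfloor\ge\frac{n\ln m}{4\rho},\qquad t_j=jw.$$

Let $P$ be the law under $n$ clean uses. Let $\mathcal E_j$ be the event that the decoder, if given $Y^{t_j}$ followed by erasures, reports $nR\ge t_j\ln m-\rho$. This event depends only on $(\Xi,Y^{t_j})$. By causality and the rate guarantee, $P(\mathcal E_j)\ge1-\delta$.

Let $P_j$ be the law under $t_{j-1}$ clean uses, then $w$ noisy uses, then dead uses. Apply Lemma 3 to this sequence, with $P'$ uniform on the first $t_j$ letters and followed by erasures. Here $\imath=t_{j-1}\ln m$, so $P_j(\mathcal E_j)\le2\epsilon$.

On $(\Xi,Y^{t_j})$, the log-likelihood ratio of $P$ to $P_j$ is

$$Z_j=\ln\Big(m^wP\big(Y_{t_{j-1}+1}^{t_j}\,\big|\,\Xi,Y^{t_{j-1}}\big)\Big).$$

Hence

$$P\{Z_j\le L_\epsilon/2\}\le\delta+e^{L_\epsilon/2}\cdot2\epsilon\le\tfrac18.$$

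Also $P\{Z_j<-z\}\le e^{-z}$, so $\mathbb E(Z_j)_-\le1$.

Apply Markov's inequality twice. With probability at least $1/2$, at least half of the $Z_j$ exceed $L_\epsilon/2$ and $\sum_j(Z_j)_-\le4J$. On this event

$$\sum_jZ_j\ge JL_\epsilon/4-4J\ge JL_\epsilon/8\ge2\rho.$$

Now apply Lemma 3 to the clean sequence, with $P'(y^n|\Xi)=P(y^{t_J}|\Xi)\,m^{-(n-t_J)}$. Then $\imath=n\ln m-\sum_jZ_j$. With probability at least $0.35$,

$$nR<n\ln m-2\rho+3<n\ln m-\rho.$$

This contradicts the rate guarantee. $\square$

Propositions 5 to 7 complete the proof of Theorem 1.

## VI. Discussion and comments

### A. Convergence rate

The table compares the redundancies for fixed alphabets, fixed $\delta$ and fixed $a>0$. Each row also holds against an online adversary.

| Error probability | Upper bound in [1] | Minimax order |
|---|---|---|
| $\epsilon$ fixed | $(\ln^2n/n)^{1/4}$ | $n^{-1/2}$ |
| $\epsilon=n^{-a}$, $B\ge3$ | $(\ln^2n/n)^{1/4}$ | $(\ln n/n)^{1/2}$ |
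| $\epsilon=n^{-a}$, $B=2$ | $(\ln^2n/n)^{1/4}$ | $n^{-1/2}$ |

When $\epsilon\ge\delta$, the third term of $\Psi$ is at most the second. Arbitrary variation then costs only a constant factor more than an unknown constant channel.

### B. Relation to bandit problems

For binary outputs, $n\Delta^*$ has order $\sqrt{nA\ln(1/\delta)}$. This is also the optimal high-probability regret of an $A$-armed bandit against a fixed reward sequence [10], [15]. In the bandit problem an online adversary forces an additional term $\sqrt{nA\ln A}$ [17]. We have not determined the optimal dependence on the alphabets in Corollary 1.

### C. Limitations

The system uses full output feedback, which the model permits. The scheme of [1] can also operate with an arbitrarily small feedback rate, and we make no claim for that case. The constants, including the exponent $c_0$, are not optimized, and shorter lengths are not characterized. The decoder performs an exhaustive search.

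## VII. Conclusion

The capacity of the time-averaged channel can be approached at the rate $n^{-1/2}$, and no faster. Up to universal constants, the redundancy is the sum of three costs: learning the prior, securing the rate with confidence $1-\delta$, and verifying the message when the channel may stop. The last cost disappears at this order exactly when the output is binary.

## Appendix

### A. Proof of Lemma 1

We use the following fact. If $w_t,z_t\ge0$, $\sum_tw_t\le\nu$ and $\sum_tw_te^{z_t/2}\le\nu H$ with $H\ge1$, then

$$\sum_tw_tz_t^4\le c\nu(1+\ln H)^4.\tag{11}$$

Indeed, $z\le2\ln H+(z-2\ln H)_+$, and $(z-2\ln H)_+^4\le ce^{z/2}/H$.

*Positive parts.* By (4), $\sum_te^{(g_t)_+/2}\le3nM$. So (11) gives $\sum_t(g_t)_+^4\le cn\ell^4$. Also by (4), $\sum_tu_t(X_t)=\sum_{x,y}S_n(x,y)\le2nA$. The Cauchy–Schwarz inequality now gives both bounds for $(g_t)_+$.

*Negative parts.* Put $\Sigma(y)=A+\max_xS_n(x,y)$. By (4), $\sum_y\Sigma(y)\le3nM$. By (2),

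$$e^{-g_t}=\frac{\sum_{x'}Q_t(x')S_{t-1}(x',Y_t)+A}{S_t(X_t,Y_t)}\le\frac{\Sigma(Y_t)}{S_t(X_t,Y_t)}.$$

In particular, $g_t\ge-2\ln n$. Since $u_t(X_t)$ is the increment of the denominator, comparison with $\int ds/\sqrt s$ gives

$$\sum_tu_t(X_t)e^{-g_t/2}\le2\sum_{x,y}\sqrt{\Sigma(y)S_n(x,y)}\le2\sqrt{3nAM\cdot2nA}\le5nA\sqrt M.$$

Apply (11) with $w_t=u_t(X_t)$ and $\nu=2nA$. We obtain $\sum_tu_t(X_t)(g_t)_-^4\le cnA\ell^4$. By Cauchy–Schwarz, $\sum_t(g_t)_-^2\sqrt{u_t(X_t)}\le cn\ell^2\sqrt A$. $\square$

### B. Proof of Lemma 2

*The bonus.* Fix an input and omit it from the notation. Since $U_t^{1/4}-U_{t-1}^{1/4}\le u_t^3U_t^{-3/4}$, we have $\chi_t\le\Gamma U_0^{-1/4}u_t^2U_t^{-3/4}$. Therefore

$$\sum_t\chi_t^{3/2}\le\Gamma^{3/2}U_0^{-3/8}\sum_tu_t^3U_t^{-9/8}\le8\Gamma^{3/2}U_0^{-1/2}.$$

It follows that $\chi_t\le4\Gamma/(An^{1/3})=\tilde O(n^{1/6})$. By Hölder's inequality, $\sum_t\chi_t\le4\Gamma/A$.

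*One step.* Fix a strategy $\theta=(Q,V)$, and put

$$r_x=\frac{Q(x)}{Q_t(x)},\quad r=r_{X_t},\quad v=\frac{V(X_t|Y_t)}{V_t(X_t|Y_t)},\quad\kappa=Q_t(X_t)S_{t-1}(X_t,Y_t),\quad a_x=\ell\sqrt{nQ_t(x)}.$$

Define $\phi(r,v)=r\ln(r/v)-r+v$. The inequality $\ln z\le z-1$, applied to $z=\sqrt{v/r}$, gives $\phi(r,v)\ge(\sqrt r-\sqrt v)^2$.

The strategy $\theta_t$ maximizes the concave function $F_{t-1}$ over a convex set. Hence $F_{t-1}(\theta)$ falls below $\Phi_{t-1}$ by at least the Bregman divergence of $-F_{t-1}$ between $\theta$ and $\theta_t$. Each term of (1) contributes a nonnegative divergence. Keeping the square-root terms and the two terms indexed by $(X_t,Y_t)$,

$$F_{t-1}(\theta)\le\Phi_{t-1}-\kappa\phi(r,v)-\phi(1,v)-\sum_xa_x(\sqrt{r_x}-1)^2.$$

Directly from (1),

$$F_t(\theta)-F_{t-1}(\theta)=rg_t+v-r-\phi(r,v)+\sum_x\chi_t(x)r_x.$$

We add these two relations and bound the terms in two groups.

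For the first group, let $\omega=\sqrt v-\sqrt r$, so that $v-r=2\sqrt v\,\omega-\omega^2$. Then

$$\begin{aligned}v-r-(\kappa+1)\phi(r,v)-\phi(1,v)&\le2\sqrt v\,\omega-(\kappa+2)\omega^2-(\sqrt v-1)^2\\&\le\frac v{\kappa+2}-(\sqrt v-1)^2\le\frac2{\kappa+2}.\end{aligned}$$

The last step uses $v\le2+2(\sqrt v-1)^2$. Since $\kappa+1=S_t(X_t,Y_t)/u_t(X_t)$, this is at most the last term of (6).

The second group is $\sum_x\big[z_xr_x-a_x(\sqrt{r_x}-1)^2\big]$, where $z_x=\chi_t(x)+g_t\,\mathrm{Ind}(x=X_t)$. Since $a_x\ge(n/A)^{1/4}$, both $\chi_t(x)$ and $g_t$ are at most $a_x/4$. Maximizing over $r_x$ bounds each summand by

$$z_x+\frac{z_x^2}{a_x-z_x}\le z_x+\frac{2z_x^2}{a_x}\le z_x+\chi_t(x)+\frac{4g_t^2}{a_x}\mathrm{Ind}(x=X_t).$$

Summing over $x$ and maximizing over $\theta$ proves (6). $\square$

### C. Binary outputs

With two output letters, an informative metric must be informative on both of them. This lets us use long blocks without the risk of losing a valuable unfinished one.

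*The block rule.* Define a second metric $V_t'(x|y)$, proportional in $x$ to $\sqrt{V_t(x|y)Q_t(x)}$. Let $g_t'\le\ln n$ and $\Lambda_t'$ be the corresponding scores. The standard inequality $-\ln\sum_x\sqrt{p(x)q(x)}\ge\frac18\|p-q\|_1^2$ gives

$$g_t'\ge\tfrac12g_t+\tfrac18\|V_t(\cdot|Y_t)-Q_t\|_1^2.\tag{12}$$

Consider a block starting after time $s$. It is *long*, with $k=\lceil n^{0.6}\rceil$ bits, if at least $n^{0.99}$ nats have been completed and $s\le n-n^{0.99}$. Otherwise it is *short*, with $k=\lceil n^{0.495}\rceil$ bits. It is completed when

$$\max(\Lambda_t-\Lambda_s,\ \Lambda_t'-\Lambda_s')\ge(k+1)\ln2+h.$$

Ville's inequality, applied to each score, proves (5).

*Completed blocks.* A completed block lasts at least $k\ln2/\ln n$ symbols. Counting initial short blocks, long blocks and final short blocks separately shows that $\tilde O(n^{0.495})$ blocks are completed. In each of them $\Lambda$ increases by at most $k\ln2+h+\ln(2n)$. From now on, let $s$ be the end of the last completed block, with $s=0$ if there is none. Then

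$$\Lambda_s\le N+\tilde O(n^{0.495}).\tag{13}$$

*The unfinished block.* Assume that $\mathcal G$ holds. We show that $N\ge\Phi_n-2\mathcal R-\sqrt n$. If the unfinished block has $k$ bits, both $\Lambda_n-\Lambda_s$ and $\Lambda_n'-\Lambda_s'$ are at most $k$. For a short block, the claim follows from (13) and Proposition 3. Suppose that the block is long, so that $N\ge n^{0.99}$.

If $\Phi_t\le n^{0.99}/2$ for some $t\in[s,s+n^{0.9}]$, then Proposition 3 and $|g_t|\le2\ln n$ give

$$\Phi_n\le\Phi_t+(\Lambda_n-\Lambda_s)+(\Lambda_s-\Lambda_t)+\mathcal R\le n^{0.99}/2+\tilde O(n^{0.9})\le N.$$

Otherwise, fix any $t$ in that interval and write $(Q,V)=\theta_{t+1}$. The last three terms of (1) total at most $\tilde O(n^{7/8})$, so $\langle S_t,f_{\theta_{t+1}}\rangle\ge n^{0.99}/4$. For $y\in\{0,1\}$ put

$$\nu_y=\sum_xQ(x)S_t(x,y)+A\le2n,\qquad e_y=V(\cdot|y)-Q.$$

By (2), $\nu_yV(x|y)=Q(x)S_t(x,y)+1$. Summing over $y$ and using (4) gives

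$$\|\nu_0e_0+\nu_1e_1\|_1=\tilde O(n^{0.8}).$$

For $v\ge q$ we have $v\ln(v/q)\le(v-q)(1+\ln(v/q))$. Hence

$$n^{0.99}/4\le\langle S_t,f_{\theta_{t+1}}\rangle\le(1+\ln n)\big(\nu_0\|e_0\|_1+\nu_1\|e_1\|_1\big).$$

The two summands on the right differ by $\tilde O(n^{0.8})$. It follows that $\|e_y\|_1\ge n^{-0.02}$ for both values of $y$.

This holds for at least $n^{0.9}$ values of $t$. Summing (12) over the unfinished block gives

$$k\ge\Lambda_n'-\Lambda_s'\ge\tfrac12(\Lambda_n-\Lambda_s)+\tfrac18n^{0.86}.$$

Since $k=\lceil n^{0.6}\rceil$, this forces $\Lambda_n\le\Lambda_s$. The claim again follows from (13) and Proposition 3. $\square$
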